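\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathfrak{X}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\CK}{\mathbb{C}_K}
\newcommand{\hot}{\widehat{\otimes}}
\newcommand{\cind}{\operatorname{c-Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title[A necessary and sufficient Mackey criterion]{A necessary and sufficient Mackey criterion for locally analytic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

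\begin{abstract}
We determine when the compact induction of an admissible locally analytic representation from a commensurated open subgroup is topologically irreducible. This covers all open subgroups of connected linear algebraic groups over a $p$-adic field. It removes the uniform simplicity hypothesis from Bode's Mackey criterion and supplies the converse. We also prove Schur's lemma over any complete coefficient field, and construct a simple coadmissible module which is not uniformly simple for any Fr\'echet--Stein presentation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the irreducibility of compactly induced locally analytic representations in the sense of Schneider--Teitelbaum \cite{ST}.

For complex representations of a finite group $G$, Mackey's criterion says that the induction of $V$ from a subgroup $H$ is irreducible if and only if $V$ is irreducible and
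\begin{equation}\label{M}\tag{M}
\Hom_{H\cap gHg^{-1}}(V,gV)=0\qquad\text{for all } g\in G\setminus H.
\end{equation}
For smooth representations of $p$-adic groups, the same condition is the standard tool for constructing supercuspidals \cite[Theorem 11.4]{BH}.

Now let $L/\Qp$ be a finite extension, $K$ a complete nonarchimedean extension of $L$, and $G$ a (second countable) locally $L$-analytic group. Bode \cite[Theorem 1.1]{Bode} recently proved a locally analytic version of one implication. He takes $H=H_0Z_G$ with $H_0$ compact open, and an admissible $H$-representation $V$ over $K$ whose dual is \emph{uniformly simple} over the distribution algebra $D(H_0)$. This means that for some Fr\'echet--Stein presentation $D(H_0)\cong\varprojlim D_n$, the modules $D_n\otimes_{D(H_0)}V'$ are simple for all large $n$. If moreover $\End_H(V)=K$ and \eqref{M} holds, then $\cind_H^GV$ is topologically irreducible. The main step is that the Mackey summands are semisimple when $V'$ is a finite direct sum of uniformly simple modules.

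We remove the uniformity hypothesis from both statements, allow more general subgroups, and prove the converse. Throughout, \emph{irreducible} means topologically irreducible, \emph{semisimple} means a finite direct sum of irreducibles, and \emph{absolutely irreducible} means irreducible after every finite extension of $K$. A subgroup $H$ is \emph{commensurated} if $H\cap gHg^{-1}$ has finite index in $H$ for all $g\in G$.

\begin{thm}\label{IntroThm}
Let $H\leq G$ be a commensurated open subgroup. For example, $H$ may be any open subgroup which is compact mod centre, or an arbitrary open subgroup if $G$ is the group of $L$-points of a connected linear algebraic group. Let $V$ be an admissible locally $L$-analytic $H$-representation over $K$.
\begin{enumerate}[(i)]
\item Semisimplicity: If $V$ is semisimple, then so is each Mackey summand $\cind_{H\cap gHg^{-1}}^H gV$.
\item Irreducibility criterion: $\cind_H^GV$ is irreducible if and only if $V$ is irreducible and the Hecke algebra $\End_G(\cind_H^GV)$ is a division algebra. In particular, $\cind_H^GV$ is irreducible whenever $V$ is irreducible and \eqref{M} holds.
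\item Converse: $\cind_H^GV$ is absolutely irreducible if and only if $V$ is irreducible, $\End_H(V)=K$ and \eqref{M} holds. If $K$ is algebraically closed, then
\[
\cind_H^GV\text{ is irreducible}\iff V\text{ is irreducible and \eqref{M} holds.}
\]
\end{enumerate}
\end{thm}

Thus over $\mathbb{C}_p$, Mackey's criterion holds exactly as for finite groups. Examples in section \ref{sharp} show that it fails if one drops either the admissibility of $V$ or the assumption that $H$ is commensurated, and that the last equivalence fails over $\Qp$.

It is left open in \cite[section 3]{Bode} whether every simple coadmissible module is uniformly simple. The answer is negative, so Theorem \ref{IntroThm} yields new irreducible representations even when $H$ is compact and $\End_H(V)=K$.

\begin{thm}\label{IntroEx}
There is a four-dimensional $p$-adic Lie group $G$ with trivial centre, a compact open subgroup $H$, and an irreducible admissible $H$-representation $V$ satisfying $\End_H(V)=K$ and \eqref{M}, with the following property: for every Fr\'echet--Stein presentation $D(H)\cong\varprojlim D_n$, the module $D_n\otimes_{D(H)}V'$ is simple for at most finitely many $n$.
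\end{thm}

Let us describe the ingredients and their origins. Part (i) rests on Clifford's theorem for admissible representations. The difficulty noted in \cite{Bode} is that an admissible representation satisfies no evident chain condition. None is needed, because the theorem is really about a finite group acting on a modular lattice. This viewpoint is classical, see Fisher \cite{Fisher}, and we include a short direct proof. For related results on admissible representations, see \cite[section 3]{DS} and \cite[section 2]{AH}. Given (i), the sufficiency of \eqref{M} follows the classical argument, as in \cite{BH} and \cite{Bode}.

The converse needs a closed image theorem for Hecke operators, and Schur's lemma. For $K$ finite over $\Qp$, Schur's lemma is due to Dospinescu--Schraen \cite{DS}. They deduce it from the version of Quillen's lemma proved by Ardakov--Wadsley \cite[section 8]{AW} over discretely valued fields. As our $K$ is arbitrary, we prove Quillen's lemma over every complete $K$, by a specialization argument which differs from the method of \cite{AW}.

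The induced representations are always ind-admissible in the sense of \cite{Orlik}. We do not address the separate question of when they are admissible.

Section 2 recalls the Mackey decomposition and shows that open subgroups of connected linear algebraic groups are commensurated. Section 3 proves Theorem \ref{IntroThm}.(i), section 4 proves Schur's lemma, and section 5 completes the proof of Theorem \ref{IntroThm}. Section 6 contains Theorem \ref{IntroEx} and the counterexamples.

\section{Commensurated subgroups and the Mackey decomposition}

As in \cite[section 2]{Bode}, we use the theory of \cite{ST} over any complete $K$; the admissible representations and their duals are spaces of countable type, so spherical completeness is not needed for duality. Morphisms are continuous and subrepresentations are closed.

By \cite[section 6]{ST}, subrepresentations and quotients of admissible representations are admissible, and morphisms between admissible representations are strict with closed image. Admissible representations therefore form an abelian category, in which finite sums of subrepresentations are closed. So the usual facts about semisimple objects of finite length apply. Admissibility is unaffected by passing to an open subgroup.

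Let $H\leq G$ be open and let $V$ be an admissible $H$-representation. We write $H_g=H\cap gHg^{-1}$, and $gV$ for the space $V$ on which $h\in gHg^{-1}$ acts as $g^{-1}hg$. The compact induction is the locally convex direct sum
\[
X=\cind_H^GV=\bigoplus_{x\in G/H}xV,
\]
and restriction to $V$ identifies $\Hom_G(X,Y)$ with $\Hom_H(V,Y)$. For $H$ compact mod centre, the next statement is \cite[Lemmas A.19, A.20]{Orlik}.

\begin{prop}\label{decomp}
Mackey decomposition: If $H$ is commensurated, then as $H$-representations
\[
X=\bigoplus_{g\in H\backslash G/H}X_g,\qquad X_g=\bigoplus_{x\in HgH/H}xV\cong\cind_{H_g}^HgV,
\]
and each $X_g$ is admissible. In particular, $X$ is ind-admissible.
\end{prop}
\begin{proof}
The group $H$ permutes the summands of $X_g$ transitively, and $H_g$ is the stabilizer of $gH$. There are finitely many summands, and each is admissible for an open subgroup stabilizing all of them.
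\end{proof}

For a finite set $F$ of double cosets, we put $X_F=\oplus_{g\in F}X_g$.

The product of a compact open subgroup with a central subgroup is commensurated. Commensuration also passes to preimages under homomorphisms, and to subgroups and overgroups of finite index. For algebraic groups it is no restriction at all.

\begin{prop}\label{comm}
If $\mathbf{G}$ is a connected linear algebraic group over $L$, then every open subgroup $H$ of $G=\mathbf{G}(L)$ is commensurated.
\end{prop}
\begin{proof}
By Weil restriction we may take $L=\Qp$. For an algebraic group $\mathbf{A}$ we write $A=\mathbf{A}(\Qp)$ and $\mathfrak{a}=\operatorname{Lie}A$. Surjective homomorphisms of algebraic groups are open on points, and open subgroups of connected groups are Zariski dense. We use two further facts.
\begin{enumerate}[(a)]
\item If $\mathbf{S}$ is almost $\Qp$-simple, every open subgroup of $S$ is compact or of finite index. This combines the theorems of Bruhat--Tits--Rousseau and of Tits \cite{Prasad} with \cite[6.14]{BT}.
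\item If $\mathbf{A}$ is normal in $\mathbf{G}$ and $H$ normalizes a compact open subgroup of $A$, then $H$ acts on $\mathfrak{a}$ with bounded image. Indeed, that subgroup has arbitrarily small open characteristic subgroups, and the logarithm of a small one is a compact open $H$-stable subset of $\mathfrak{a}$.
\end{enumerate}

We induct on $\dim\mathbf{G}$. Suppose that there is a connected normal $\mathbf{A}\neq1$ with $[A:H\cap A]<\infty$. Then $H$ has finite index in $HA$, which is the preimage of an open subgroup of $(\mathbf{G}/\mathbf{A})(\Qp)$, and we are done. So assume that no such $\mathbf{A}$ exists. Fix a Levi decomposition $\mathbf{G}=\mathbf{U}\rtimes\mathbf{M}$, with $\mathbf{U}$ the unipotent radical.

We first show that $H\cap U$ is compact. Let $(\mathbf{Z}_i)$ be the upper central series of $\mathbf{U}$, and let $\Lambda_i$ be the image of $H\cap Z_i$ in the vector space $Z_i/Z_{i-1}$. It is an open subgroup, so it is compact or contains a line. The largest subspace in $\Lambda_1$ is normalized by $H$, hence by $\mathbf{G}$, so it is zero by assumption. Suppose that $\Lambda_i$ is compact and that $\Lambda_{i+1}$ contains a line. The commutator with any $h\in H\cap U$ is a linear map $Z_{i+1}/Z_i\to Z_i/Z_{i-1}$ which sends this line into $\Lambda_i$, and therefore kills it. By Zariski density the same holds for all $h\in U$, contradicting the definition of $\mathbf{Z}_i$. Thus all $\Lambda_i$ are compact, and so is $H\cap U$.

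By (b), $H$ acts boundedly on $\mathfrak{u}$. Hence it acts boundedly on $\mathfrak{g}/\mathfrak{c}\subseteq\End(\mathfrak{u})$, where the ideal $\mathfrak{c}$ is the centralizer of $\mathfrak{u}$. Let $\mathbf{S}$ be an almost simple factor of $\mathbf{M}^{\mathrm{der}}$. We claim that $H$ acts boundedly on the quotient $\mathfrak{s}$ of $\mathfrak{g}$. This is clear if $\mathfrak{c}$ maps to zero in $\mathfrak{s}$. Otherwise $\mathfrak{s}\subseteq\mathfrak{c}+\mathfrak{u}$, and then $\mathfrak{s}\subseteq\mathfrak{c}$ because $\mathfrak{s}$ is perfect and $\mathfrak{u}$ is nilpotent. In this case $\mathbf{S}$ is normal in $\mathbf{G}$, so $H\cap S$ is compact by (a) and our assumption, and (b) proves the claim.

Put $\mathbf{G}'=\mathbf{U}\mathbf{M}^{\mathrm{der}}$. The image of $H\cap G'$ in $M^{\mathrm{der}}$ is open and, by the claim, bounded. Hence $H\cap G'$ is compact. It contains $[H,H]$, so for any compact open $H_0\leq H$, the group $H_0(H\cap G')$ is compact, open and normal in $H$. By (b), $\Ad(H)$ is bounded. Being open in $\Ad(\mathbf{G})(\Qp)$, it is compact and contains $\Ad(H_0)$ with finite index. Since $\ker\Ad=Z_G$, the group $H_0(H\cap Z_G)$ has finite index in $H$, and $H$ is commensurated.
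\end{proof}

\section{Semisimplicity}

The following lemma takes the place of uniform simplicity.

\begin{lem}\label{minimal}
Let $V$ be an irreducible admissible representation of a locally $L$-analytic group $H$, and let $N$ be an open normal subgroup of finite index. Then $V$ contains an irreducible $N$-subrepresentation.
\end{lem}
\begin{proof}
The finite group $\Gamma=H/N$ permutes the $N$-subrepresentations of $V$. For a non-zero $N$-subrepresentation $W$, put
\[
\mathcal{S}(W)=\Big\{S\subseteq\Gamma:\ \sum_{s\in S}sW=V\Big\}.
\]
Since $\sum_{s\in\Gamma}sW$ is closed and $H$-stable, $\Gamma\in\mathcal{S}(W)$. Choose $W$ such that $\mathcal{S}(W)$ has as few elements as possible. Then $\mathcal{S}(W_1)=\mathcal{S}(W)$ for every non-zero $N$-subrepresentation $W_1\subseteq W$.

Take $S\in\mathcal{S}(W)$ of minimal size. After a translation, $1\in S$. Then $C=\sum_{s\in S\setminus\{1\}}sW$ is different from $V$, whereas
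\[
W_1+C\supseteq\sum_{s\in S}sW_1=V
\]
for every $W_1$ as above. If $W\cap C$ were non-zero, the choice $W_1=W\cap C$ would give $C=V$. So $W\cap C=0$, and now $W_1+C=V$ forces $W_1=W$. Thus $W$ is irreducible.
\end{proof}

\begin{prop}\label{clifford}
Let $J\leq H$ be open of finite index. An admissible $H$-representation $V$ is semisimple if and only if it is semisimple over $J$.
\end{prop}
\begin{proof}
If $V$ is semisimple over $J$, it has finite length over $H$. Any $H$-subrepresentation is the image of a $J$-equivariant projector, and averaging over $H/J$ makes the projector $H$-equivariant. So $V$ is semisimple over $H$.

Conversely, we may assume that $V$ is irreducible. Let $N$ be the normal core of $J$ and let $W$ be as in Lemma \ref{minimal}. Then $V=\sum_{s\in H/N}sW$ is semisimple over $N$, hence over $J$ by the first part.
\end{proof}

For the rest of this section, $H\leq G$ is open and commensurated, $V$ is admissible, and $X=\cind_H^GV$.

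\begin{prop}\label{ss}
Semisimplicity: Let $J\leq H$ be an open subgroup which is commensurated in $G$. If $V$ is semisimple over $J$, then so is each $X_g$.
\end{prop}
\begin{proof}
Write $X_g=x_1V\oplus\dots\oplus x_nV$ and $N=J\cap\bigcap_ix_iJx_i^{-1}$. Then $N$ has finite index in $J$ and in each $x_iJx_i^{-1}$. By Proposition \ref{clifford}, each $x_iV$ is semisimple over $N$. Hence $X_g$ is semisimple over $N$, and so over $J$.
\end{proof}

The case $J=H$ is Theorem \ref{IntroThm}.(i). The case $J=H_0$ contains \cite[Theorem 1.1.(ii)]{Bode}.

Next we show that $X$ behaves like a semisimple object of infinite length.

\begin{lem}\label{closed}
Let $V$ be semisimple, and let $W$ and $W_j$ denote irreducible admissible $H$-representations.
\begin{enumerate}[(i)]
\item Every $H$-morphism $s:W\to X$ has image in some $X_F$.
\item If $f_j:W_j\to X$ is any family of $H$-morphisms, then the algebraic sum $Y=\sum_jf_j(W_j)$ is closed. Every $H$-subrepresentation of $X$ has this form.
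\item If $s(W)\subseteq Y$, then $s=\sum_jf_js_j$ for $H$-morphisms $s_j:W\to W_j$, almost all zero.
\end{enumerate}
\end{lem}
\begin{proof}
If $W$ is a directed union of subrepresentations, one of them is non-zero, hence equal to $W$. Applied to the $s^{-1}(X_F)$, this gives (i). So each finite partial sum of $Y$ is closed in some $X_F$. In (iii), the same observation shows that $s(W)$ lies in a finite partial sum $Y_0$. The surjection from the corresponding finite direct sum of the $W_j$ onto $Y_0$ splits, which proves (iii).

For (ii), note that any subrepresentation is the union of its intersections with the $X_F$, which are semisimple by Proposition \ref{ss}. It therefore has the stated form. Conversely, write $X=\oplus_{i\in I}E_i$ as a locally convex direct sum of irreducible admissible $H$-representations. Choose $I_0\subseteq I$ maximal such that $E=\oplus_{i\in I_0}E_i$ meets $Y$ trivially. By maximality each $E_i$ meets $Y+E$ non-trivially, so $E_i\subseteq Y_0\oplus E_0$ for finite partial sums $Y_0$ of $Y$ and $E_0$ of $E$. Thus $X=Y\oplus E$ algebraically. Each sum $Y_0\oplus E_0$ is topologically direct, as it lies in an admissible $X_F$. So the projection $X\to E$ along $Y$ is continuous on each $E_i$, hence continuous, and its kernel $Y$ is closed.
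\end{proof}

Semisimplicity matters in (ii). The polynomial functions on $\Zp$, with the finest locally convex topology, form an ind-admissible representation whose image in $C^{\mathrm{an}}(\Zp,K)$ is dense and not closed. For this reason we do not use the general strictness statement of \cite[Proposition 2.2.(iii)]{Bode}.

\section{Schur's lemma}

Let $R$ be the valuation ring of $K$, let $\CK$ be the completion of $\overline{K}$, and fix $\pi\in R$ with $|p|\leq|\pi|<1$. Let $\A$ be a $\pi$-adically complete, torsion-free $R$-algebra such that $\A/\pi\A$ is a commutative polynomial ring $(R/\pi)[x_1,\dots,x_d]$, and put $A=\A[1/\pi]$. We recall from \cite[section 4.1]{Ardakov} the following consequence of a theorem of Raynaud--Gruson:
\begin{equation}\label{fp}
\text{finitely generated $R$-torsion-free $\A$-modules are finitely presented.}
\end{equation}
In particular, $A$ is a Noetherian Banach algebra. Its finitely generated modules are canonically Banach spaces, and their morphisms are strict.

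\begin{thm}[Quillen's lemma]\label{quillen}
Let $N\neq0$ be a finitely generated $A$-module and $\phi\in\End_A(N)$. Then $P(\phi)$ is not bijective for some non-zero $P\in K[T]$.
\end{thm}

We first find a point of the spectrum of $\phi$ over a large field. We then show that a finite amount of data modulo a power of $\pi$ certifies it, and specialize this data to a finite extension of $K$.

For a complete extension $K'/K$ with valuation ring $R'$, the algebra $\A'=\A\hot_RR'$ satisfies the same hypotheses over $R'$. We write $A'=\A'[1/\pi]$ and $N_{K'}=N\hot_KK'$.

\begin{lem}\label{spectrum}
Suppose that $P(\phi)$ is bijective for all non-zero $P\in K[T]$. Then there are a complete extension $K'/K$ and $\lambda\in K'$ such that $\phi-\lambda$ is injective but not surjective on $N_{K'}$.
\end{lem}
\begin{proof}
On Banach spaces, $-\hot_KK'$ is faithful and preserves kernels and strict exact sequences \cite{Gruson}. A finite presentation of $N$ exhibits the Banach algebra $\End_A(N)$ as the kernel of a bounded map $N^a\to N^b$. Hence $\End_A(N)\hot_KK'=\End_{A'}(N_{K'})$.

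The Berkovich spectrum of an element of a non-zero Banach algebra is non-empty \cite[Theorem 7.1.2]{Berkovich}. So there is a complete field $K_0$, topologically generated over $K$ by an element $\lambda_0$, such that $\phi-\lambda_0$ is not bijective on $N_{K_0}$. By hypothesis, $\lambda_0$ is transcendental over $K$.

Let $K'$ be the completed algebraic closure of $K_0$, and let $\Sigma$ be the set of $\lambda\in K'$ with $|P(\lambda)|=|P(\lambda_0)|$ for all $P\in K[T]$. This set is infinite. Indeed, if $\lambda_0\in\CK$, then $\Sigma$ contains the Galois orbit of $\lambda_0$, which is infinite by the Ax--Sen--Tate theorem. Otherwise $\Sigma$ contains every $\lambda$ with $|\lambda-\lambda_0|<\inf_{c\in\overline{K}}|\lambda_0-c|$.

Each $\lambda\in\Sigma$ is the image of $\lambda_0$ under an isometric $K$-embedding $K_0\to K'$, so $\phi-\lambda$ is not bijective on $N_{K'}$. The kernels of these maps form a direct sum inside the Noetherian module $N_{K'}$, so almost all of them vanish.
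\end{proof}

\begin{proof}[Proof of Theorem \ref{quillen}]
Suppose the contrary. Let $\N\subseteq N$ be the $\A$-span of a finite generating set, and rescale $\phi$ so that $\phi(\N)\subseteq\N$. Take $K'$ and $\lambda$ as in Lemma \ref{spectrum}. Then $\lambda\in R'$, as otherwise a geometric series would invert $\psi=\phi-\lambda$.

\emph{Step 1: the finite data.} The module $\N'=\N\hot_RR'$ is a finitely generated $\A'$-lattice in $N_{K'}$. Put
\[
\mathcal{P}=\N'\cap\psi(N_{K'}),\qquad \mathcal{Q}=\N'/\mathcal{P}.
\]
Then $\mathcal{Q}$ is non-zero and torsion-free. By \eqref{fp} it is finitely presented, so $\mathcal{P}$ is finitely generated and $\pi^k\mathcal{P}\subseteq\psi(\N')$ for some $k\geq0$. As $\psi$ is injective, we obtain an $\A'$-linear map $\gamma=\pi^k\psi^{-1}:\mathcal{P}\to\N'$ with $\gamma\psi=\pi^k$.

Let a bar denote reduction modulo $\pi^{k+1}$. The sequence
\[
0\to\overline{\mathcal{P}}\to\overline{\N'}\to\overline{\mathcal{Q}}\to0
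\]
is exact, $\overline{\mathcal{Q}}$ is flat over $\overline{R'}$, and $\overline{\mathcal{Q}}\neq0$ by Nakayama's lemma.

If $a,b\in\A$ and $[a,b]=\pi^jc$, then $[a^p,b]=\pi^j\sum_{i=0}^{p-1}a^ica^{p-1-i}$ lies in $\pi^{j+1}\A$. So after lifting the $x_i$ to $\A$, the elements $y_i=x_i^{p^{k}}$ are central in $\overline{\A}$. The ordered monomials in the $x_i$ form an $\overline{R}$-basis of $\overline{\A}$, so $\overline{\A}$ is finite free over the polynomial ring $\overline{R}[y]=\overline{R}[y_1,\dots,y_d]$. Thus $\overline{\N}$ is finitely presented over $\overline{R}[y]$, and $\overline{\mathcal{Q}}$ is finitely presented over $\overline{R'}[y]$. From now on we only retain these commutative module structures.

\emph{Step 2: descent.} The pair $(\overline{\N},\phi)$ is the base change of a finitely generated $\overline{R_0}[y]$-module $N_0$ with an endomorphism $\phi_0$, for some finitely generated subring $R_0\subseteq R$ containing $\pi$. Write $R'$ as the union of its finitely generated subrings $S\supseteq R_0[\lambda]$, and put $N_S=N_0\otimes_{R_0}S$ and $\psi_S=\phi_0-\lambda$. For $S$ large enough, we have the following.
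\begin{enumerate}[(a)]
\item The map $\overline{\N'}\to\overline{\mathcal{Q}}$ descends to a surjection $N_S\to Q_S$ of $\overline{S}[y]$-modules with $Q_S$ flat over $\overline{S}$, by \cite[8.5 and 11.2.6]{EGA}. Its kernel $P_S$ is finitely presented, since $\overline{S}[y]$ is Noetherian. By flatness, the formation of $P_S$ commutes with any base change in $S$.
\item All fibres of $Q_S$ over $\operatorname{Spec}\overline{S}$ are non-zero. Indeed, the locus of non-zero fibres is constructible by Chevalley's theorem. Its preimage in the one-point space $\operatorname{Spec}\overline{R'}$ is everything, so the same holds at a finite stage \cite[8.3]{EGA}.
\item We have $\psi_S(N_S)\subseteq P_S$, and $\gamma$ descends to $\gamma_S:P_S\to N_S$ with $\gamma_S\psi_S=\pi^k$, by \cite[8.5]{EGA}.
\end{enumerate}

\emph{Step 3: specialization.} Ring generators of $S$ define a homomorphism from a Tate algebra $K\langle T_1,\dots,T_n\rangle$ to $K'$. A maximal ideal containing its kernel has a residue field $K_1$ which is finite over $K$. This yields an $R_0$-algebra map from $S$ to the valuation ring $R_1$ of $K_1$. Let $\lambda_1$ be the image of $\lambda$, and consider $\psi_1=\phi-\lambda_1$ on the torsion-free module $\N_1=\N\otimes_RR_1$. Note that $\overline{\N_1}=N_S\otimes_SR_1$.

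By (a) and (c), the kernel of $\psi_1$ on $\overline{\N_1}$ is killed by $\pi^k$. In other words, for $v\in\N_1$,
\begin{equation}\label{below}
\psi_1(v)\in\pi^{k+1}\N_1\ \Longrightarrow\ v\in\pi\N_1.
\end{equation}
As $\lambda_1$ is algebraic over $K$, our assumption implies that $\psi_1$ is bijective on $N\otimes_KK_1$. Given $w\in\N_1$, there is thus a least $j\geq0$ with $\pi^jw\in\psi_1(\N_1)$, and \eqref{below} shows that $j\leq k$. So $\pi^k$ kills $\N_1/\psi_1(\N_1)$, and hence its quotient $Q_1=Q_S\otimes_SR_1$.

But $Q_1$ is flat over $R_1/\pi^{k+1}$, so the kernel of $\pi^k$ on $Q_1$ is $\pi Q_1$. Therefore $Q_1=\pi Q_1$, and $Q_1=0$. This contradicts (b).
\end{proof}

The passage from Quillen's lemma to algebraicity in the next proof is that of \cite{DS}.

\begin{cor}[Schur's lemma]\label{schur}
If $V$ is an irreducible admissible representation of a locally $L$-analytic group $H$, then $\End_H(V)$ is a finite-dimensional division algebra over $K$.
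\end{cor}
\begin{proof}
It is a division algebra because $V$ is a simple object of an abelian category. Let $H_0\leq H$ be compact open. There is a Fr\'echet--Stein presentation $D(H_0)\cong\varprojlim D_n$ in which $D_n$ is a finite module over $\widehat{U(\mathcal{L}_n)}[1/p]$, for a Lie algebra $\mathcal{L}_n$ which is finite free over $R$ with $[\mathcal{L}_n,\mathcal{L}_n]\subseteq p\mathcal{L}_n$. See \cite[section 6.5]{Ardakov}, and also \cite[Theorem 1.4.2]{Kohlhaase} and \cite[section 3]{Bode}. Choose $n$ with $N=D_n\otimes_{D(H_0)}V'\neq0$. Theorem \ref{quillen} applies to $N$ with $\A=\widehat{U(\mathcal{L}_n)}$ and $\pi=p$.

Each $\phi\in\End_H(V)$ acts $A$-linearly on $N$. So for some $P\neq0$, the element $P(\phi)$ is not invertible, hence zero. If $\phi$ has degree $e$ over $K$, it has $e$ distinct eigenvalues on $N_{\CK}$. Thus $e$ is at most the Goldie rank of this Noetherian module. An algebraic division algebra of bounded degree is finite over its centre \cite{Jacobson}, and the centre is finite over $K$ by the primitive element theorem.
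\end{proof}

\section{The irreducibility criterion}

Let $H\leq G$ be open and commensurated, let $V$ be admissible, and put $X=\cind_H^GV$ and $\HH=\End_G(X)$. If $V$ is irreducible, Frobenius reciprocity and Lemma \ref{closed}.(i) give
\begin{equation}\label{hecke}
\HH=\Hom_H(V,X)=\bigoplus_{g\in H\backslash G/H}\Hom_H(V,X_g)=\bigoplus_{g\in H\backslash G/H}\Hom_{H_g}(V,gV).
\end{equation}
So \eqref{M} says precisely that $\HH$ equals its subalgebra $\End_H(V)$.

To a $G$-subrepresentation $Y\subseteq X$ we attach the right ideal
\[
I(Y)=\{\phi\in\HH:\phi(X)\subseteq Y\}=\Hom_H(V,Y).
\]
It equals $\HH$ only if $Y=X$. To a right ideal $\mathfrak{a}$ we attach $\mathfrak{a}X=\sum_{\phi\in\mathfrak{a}}\phi(X)$.

\begin{prop}\label{ideals}
Let $V$ be irreducible.
\begin{enumerate}[(i)]
\item If $Y\neq0$, then $I(Y)\neq0$.
\item For every right ideal $\mathfrak{a}$, the subspace $\mathfrak{a}X$ is closed and $I(\mathfrak{a}X)=\mathfrak{a}$.
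\item Any sum of $G$-subrepresentations $Y_j$ is closed, and $I(\sum Y_j)=\sum I(Y_j)$.
\end{enumerate}
\end{prop}
\begin{proof}
A suitable translate of a non-zero vector of $Y$ has non-zero component in $V$. So the projection $Y\cap X_F\to V$ is non-zero for some $F$. Its source is semisimple by Proposition \ref{ss} and its target is irreducible, so it has a section. This proves (i).

Write $X=\oplus_iE_i$ with $E_i$ irreducible admissible $H$-representations. Apply Lemma \ref{closed} to the maps $\phi|_{E_i}$ with $\phi\in\mathfrak{a}$. It shows that $\mathfrak{a}X$ is closed, and that every $H$-morphism $V\to\mathfrak{a}X$ is a finite sum $\sum\phi s_\phi$ with $\phi\in\mathfrak{a}$ and $s_\phi\in\Hom_H(V,X)=\HH$. This proves (ii). For (iii), apply the same lemma to the irreducible $H$-subrepresentations of the $Y_j\cap X_F$.
\end{proof}

\begin{thm}[Mackey irreducibility criterion]\label{criterion}
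The representation $X$ is irreducible if and only if $V$ is irreducible and $\HH$ is a division algebra. This is the case if $V$ is irreducible and \eqref{M} holds.
\end{thm}
\begin{proof}
Let $X$ be irreducible. Then so is $V$, since $\cind_H^GW$ is closed in $X$ for any subrepresentation $W\subseteq V$. For a non-zero right ideal $\mathfrak{a}$, Proposition \ref{ideals}.(ii) gives $\mathfrak{a}X=X$ and then $\mathfrak{a}=\HH$. So $\HH$ is a division algebra.

Conversely, let $V$ be irreducible and $\HH$ a division algebra. If $Y\neq0$, then $I(Y)=\HH$ by Proposition \ref{ideals}.(i), so $Y=X$. The last assertion follows from \eqref{hecke}.
\end{proof}

\begin{thm}[Converse]\label{converse}
The representation $X$ is absolutely irreducible if and only if $V$ is irreducible, $\End_H(V)=K$ and \eqref{M} holds.
\end{thm}
\begin{proof}
By \eqref{hecke}, the conditions say that $V$ is irreducible and $\HH=K$. For $K'/K$ finite, $X\otimes_KK'$ is induced from the admissible representation $V\otimes_KK'$, and its Hecke algebra is $\HH\otimes_KK'$.

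Assume the conditions. Viewed over $K$, the representation $V\otimes_KK'$ is a finite direct sum of copies of $V$. As $\End_H(V)=K$, each non-zero subrepresentation contains $V\otimes c$ for some $c\in K'^\times$. So $V\otimes_KK'$ is irreducible over $K'$, and Theorem \ref{criterion} applies over $K'$.

Conversely, let $X$ be absolutely irreducible. By Theorem \ref{criterion}, $V$ is irreducible and every $\HH\otimes_KK'$ is a division algebra. By Proposition \ref{ss} and Corollary \ref{schur}, each summand in \eqref{hecke} is finite-dimensional, so $\HH$ has countable dimension over $K$. We conclude with the usual argument of Amitsur and Dixmier. Any $\phi\in\HH$ is algebraic, for otherwise the elements $(\phi-c)^{-1}$ with $c\in K$ would be an uncountable linearly independent family. Taking $K'\cong K[\phi]$, we find that $K[\phi]\otimes_KK[\phi]$ has no zero divisors. Hence $\phi\in K$.
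\end{proof}

If $K$ is algebraically closed, irreducibility and absolute irreducibility agree, and $\End_H(V)=K$ for irreducible $V$ by Corollary \ref{schur}. This completes the proof of Theorem \ref{IntroThm}.

When $X$ is reducible, the Hecke algebra still controls its irreducible quotients.

\begin{cor}
If $V$ is irreducible, then $Y\mapsto I(Y)$ is a bijection from the maximal proper $G$-subrepresentations of $X$ to the maximal right ideals of $\HH$. In particular, $X$ has an irreducible quotient.
\end{cor}
\begin{proof}
For a maximal right ideal $\mathfrak{m}$, let $Y_{\mathfrak{m}}$ be the sum of all $Y$ with $I(Y)\subseteq\mathfrak{m}$. By Proposition \ref{ideals}, it is closed and $I(Y_{\mathfrak{m}})=\mathfrak{m}$. Any strictly larger $Y$ has $I(Y)=\HH$, so $Y_{\mathfrak{m}}$ is maximal. Finally, every proper $Y$ lies in some $Y_{\mathfrak{m}}$.
\end{proof}

\section{Examples}

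In this section $L=\Qp$. We prove Theorem \ref{IntroEx}, and then test the hypotheses of Theorem \ref{IntroThm}.

\subsection{A simple module which is never uniformly simple}

Let $\delta$ be the endomorphism of $\Qp^3$ given on the standard basis by
\[
\delta x_1=x_1,\qquad\delta x_2=x_1+x_2,\qquad\delta x_3=-x_3.
\]
Let $c\in\Gamma=p^2\Zp$ act on $\Qp^3$ by $\exp(c\delta)$, and put
\[
G=\Qp^3\rtimes\Gamma,\qquad H=\Zp^3\rtimes\Gamma.
\]
The centre of $G$ is trivial. The group $H$ acts on $\Zp^3=H/\Gamma$, and $\Gamma$ fixes the product $x_1x_3$. So
\[
V=\{f\in C^{\mathrm{an}}(\Zp^3,K):\ \partial_1\partial_3f=f\}
\]
is a subrepresentation of $C^{\mathrm{an}}(H,K)$, and is therefore admissible.

Let $\X$ be the open disc $|u-1|<1$. The Amice transform identifies $D(\Zp^3)$ with $\O(\X^3)$. It sends $a\in\Zp^3$ to $u^a=\prod u_i^{a_i}$, and the Lie algebra element $x_i$ to $\log u_i$. Thus
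\[
M:=V'=\O(C),\qquad C=\{x_1x_3=1\}=C_1\times\X\subseteq\X^3,
\]
where $C_1$ is the smooth curve $\log u_1\cdot\log u_3=1$ and the factor $\X$ has coordinate $u_2$. The Lie algebra of $\Gamma$ acts through the derivation $\delta$ with $\delta u_i=u_i\,\delta x_i$.

The example works because $x_1\exp(-x_2x_3)$ is formally killed by $\delta$. A power of it converges on each Banach completion of $M$, whereas no non-zero function on all of $C$ vanishes along an integral curve of $\delta$.

In the next two lemmas we work over $\CK$. We put $\mu=\mu_{p^\infty}$, and identify $\Zp^m$ with the Pontryagin dual of $\mu^m$ via $(\zeta,a)\mapsto\zeta^a$.

\begin{lem}\label{cover}
Let $B$ be $\mathbb{G}_m^{\mathrm{an}}$ or $\X$, and let $f\in\O(B)^m$. Let $\Lambda$ be a connected component of
\[
\{(b,u)\in B\times\X^m:\ \log u=f(b)\},
\]
with stabilizer $S\leq\mu^m$. Then every fibre of $\Lambda\to B$ is a single $S$-orbit. For each $a\in S^\perp$ there is a morphism $F:B\to\X$ with $\log F=\sum a_if_i$.
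\end{lem}
\begin{proof}
Exhaust $B$ by increasing connected affinoids $B_j$ which meet the image of $\Lambda$. For $k$ large in terms of $j$, the displayed space is, over $B_j$, the disjoint union of the finite \'etale covers $u_i^{p^k}=\zeta_i\exp(p^kf_i)$ with $\zeta\in\mu^m$. So $\Lambda$ contains a finite \'etale cover of $B_j$, and surjects onto $B$. As $\mu^m$ is transitive on the fibres of the whole space, the fibres of $\Lambda$ are $S$-orbits. For $a\in S^\perp$, the function $u^a$ is constant on these fibres. The resulting function $F$ on $B$ is analytic, since on $B_j$ it is the normalized trace of $u^a$ from the finite cover.
\end{proof}

Take $B=\mathbb{G}_m^{\mathrm{an}}$ and $f(y)=(y,y^{-1})$. Bounded functions on $B$ are constant, so $S^\perp=0$ and $S=\mu^2$. Hence $C_1$ is connected.

\begin{lem}\label{dense}
Let $P\in C(\CK)$ and $\Phi\in\O(C_{\CK})$. If $(\delta^n\Phi)(P)=0$ for all $n\geq0$, then $\Phi=0$.
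\end{lem}
\begin{proof}
Put $b=x_1(P)\neq0$ and $c=x_2(P)$. Apply Lemma \ref{cover} to $B=\X$, with coordinate $s$, and
\[
f(s)=\big(bs,\ s(c+b\log s),\ (bs)^{-1}\big).
\]
Let $\Lambda$ be the component through $(1,P)$ and $\iota:\Lambda\to C$ the projection. One checks on the $x_i$ that $s\frac{d}{ds}\circ\iota^*=\iota^*\circ\delta$. So $\iota^*\Phi$ vanishes to infinite order at a point of the smooth connected curve $\Lambda$. Therefore all $\delta^n\Phi$ vanish on $\iota(\Lambda)$.

For any $F:\X\to\X$, the function $F'/F$ is bounded. Now $f_1'$ and $f_3'$ are bounded, but $f_2'=b+c+b\log s$ is not. Hence $a_2=0$ for all $a\in S^\perp$, that is, $S\supseteq1\times\mu\times1$. There are infinitely many $s$ with $\log s=-c/b$. Above each of them $u_2$ is a root of unity, so $\Lambda$ has a point there with $u_2=1$. As $x_1=bs$, we obtain infinitely many points of $\iota(\Lambda)$ in $C_1\times\{1\}$.

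These points lie in a single affinoid. Indeed, $f_1$ and $f_3$ are bounded, so for $k$ large and $i=1,3$, the function $u_i^{p^k}\exp(-p^kf_i)$ is analytic on $\Lambda$ with logarithm zero. It is thus a constant in $\mu$. After increasing $k$, we get $|u_i^{p^k}-1|\leq|p|$ on $\Lambda$.

As $C_1$ is a smooth connected curve, all $\delta^n\Phi$ vanish on $C_1\times\{1\}$. If $\Phi\neq0$, write $\Phi=(u_2-1)^e\Phi_0$ with $\Phi_0$ not identically zero on $C_1\times\{1\}$. On this curve $\delta u_2=x_1$, so $\delta^e\Phi$ restricts to $e!\,x_1^e\Phi_0\neq0$. This is a contradiction.
\end{proof}

\begin{prop}
The representation $V$ is irreducible, $\End_H(V)=K$, and \eqref{M} holds. Hence $\cind_H^GV$ is absolutely irreducible.
\end{prop}
\begin{proof}
A proper closed submodule of $M$ is a proper closed $\delta$-stable ideal of $\O(C)$. As $C$ is Stein, its elements have a common zero. So it vanishes by Lemma \ref{dense}, and $V$ is irreducible.

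Every double coset has a representative $g\in\Qp^3$. Put $\ell=\sum g_ix_i\in\O(C)$. On $gM$, the group $\Zp^3$ acts as on $M$, while $\delta$ acts as $\delta+\delta(\ell)$. A non-zero $H_g$-morphism $gM\to M$ is therefore multiplication by some non-zero $\Phi\in\O(C)$ with
\[
\delta\Phi=\delta(\ell)\Phi.
\]
By Lemma \ref{dense}, a non-zero solution of this equation over $\CK$ has no zeros, so the solutions form a line. For $g=0$ they are the constants, which gives $\End_H(V)=K$.

Translation by $\zeta\in\mu^3$ preserves the equation. So $\zeta^*\Phi=\zeta^a\Phi$ for some $a\in\Zp^3$ and all $\zeta$. Choose $k$ with $p^kg\in\Zp^3$. Then $\Phi^{p^k}u^{-p^kg}$ is killed by $\delta$, hence is a non-zero constant. Applying $\zeta^*$ gives $p^ka=p^kg$. Thus $g=a\in H$, which proves \eqref{M}.
\end{proof}

\begin{prop}
For any Fr\'echet--Stein presentation $D(H)\cong\varprojlim D_n$ and all large $n$, the module $M_n=D_n\otimes_{D(H)}M$ is not simple.
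\end{prop}
\begin{proof}
The $x_i$ act on the Banach space $M_n$ by commuting bounded operators. Since $M$ has dense image in $M_n$, we have $x_1x_3=1$ there. Put $t=x_2x_3$. For $k$ large in terms of $n$, the operator
\[
\omega=x_1^{p^k}\exp(-p^kt)
\]
is defined on $M_n$. It commutes with $\Zp^3$. Conjugation by $c\in\Gamma$ sends $x_1$ to $\exp(c)x_1$ and $t$ to $t+c$, so it fixes $\omega$. As $K[H]$ has dense image in $D_n$, the operator $\omega$ is $D_n$-linear.

Choose $P,Q\in C(\overline{K})$ at which $(x_1,x_2,x_3)$ takes the values $(1,0,1)$ and $(p,0,p^{-1})$. The evaluation maps $\mathrm{ev}_P$ and $\mathrm{ev}_Q$ are non-zero and continuous on $M=\varprojlim M_n$, so they factor continuously through $M_n$ for all large $n$. There we have
\[
\mathrm{ev}_P\circ\omega=\mathrm{ev}_P,\qquad\mathrm{ev}_Q\circ\omega=p^{p^k}\mathrm{ev}_Q.
\]
So $(\omega-1)M_n$ is a proper submodule by the first identity, and non-zero by the second.
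\end{proof}

These two propositions prove Theorem \ref{IntroEx}.

\subsection{The remaining hypotheses}\label{sharp}

\emph{Commensuration.} Let $G=\mathrm{SL}_2(\mathbb{Q})$ with the discrete topology, let $H$ be the upper triangular subgroup, and let $V$ be the $H$-stable line in $K^2$. The only non-trivial double coset is that of the Weyl element $w$. The diagonal torus $H_w$ acts on $V$ and $wV$ by different characters, so \eqref{M} holds. But the infinite-dimensional representation $\cind_H^GV$ surjects onto $K^2$, so it is reducible.

\medskip
\emph{Admissibility.} Let $H=1+p^6M_2(\Zp)$, $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $G=H\rtimes\langle w\rangle$. The M\"obius action on $z=s^2$ lifts to an analytic action of $G$ on the annulus $|p|\leq|s|\leq|p|^{-1}$, by
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}\cdot s=s\left(\frac{a+bs^{-2}}{d+cs^2}\right)^{1/2}\ \text{ on }H,\qquad w\cdot s=s^{-1}.
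\]
Let $V$ be the Banach space of odd analytic functions on the circle $|s|=|p|$. It is a locally analytic $H$-representation with orthogonal basis $s^n$, $n$ odd, and $wV$ is the analogous space for $|s|=|p|^{-1}$. The Lie algebra acts through the span of the operators $s^n\mapsto ns^{n+j}$ for $j=-2,0,2$.

The indicator function of $n+p^m\Zp$ is a uniform limit of polynomials on $\Zp$. Letting $m$ grow, we see that the projection onto $Ks^n$ is a pointwise limit of polynomials in $s\frac{d}{ds}$. So a non-zero subrepresentation of $V$ contains one $s^n$, hence all of them, and $V$ is irreducible. Any $H$-morphism from $V$ to $V$ or to $wV$ sends $s^n$ to $\kappa s^n$ with $\kappa$ independent of $n$. In the second case, continuity forces $\kappa=0$. Thus $\End_H(V)=K$ and \eqref{M} holds. Nevertheless, by the maximum principle, the odd functions on the whole annulus form a proper non-zero closed subrepresentation of $\cind_H^GV=V\oplus wV$.

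\medskip
\emph{The coefficient field.} Let $K=\Qp$, $G=\Qp$ and $H=\Zp$, and let $1\in H$ act on $V=\Qp(\zeta_p)$ by $\zeta_p$. Then $\cind_H^GV$ is the field $\Qp(\mu_{p^\infty})$, on which $G$ acts through a surjection onto $\mu_{p^\infty}$. It is irreducible, although every $g\in G$ intertwines $V$. So over a general field, the division algebra condition in Theorem \ref{IntroThm}.(ii) cannot be replaced by \eqref{M}.

\begin{thebibliography}{99}
\bibitem{AH} N. Abe, F. Herzig, \emph{On the irreducibility of $p$-adic Banach principal series of $p$-adic reductive groups}, arXiv:2303.13287.
\bibitem{Ardakov} K. Ardakov, \emph{Equivariant $\mathcal{D}$-modules on rigid analytic spaces}, Ast\'erisque 423 (2021).
\bibitem{AW} K. Ardakov, S. Wadsley, \emph{On irreducible representations of compact $p$-adic analytic groups}, Ann. of Math. 178 (2013).
\bibitem{Berkovich} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, AMS, 1990.
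\bibitem{Bode} A. Bode, \emph{A Mackey criterion for locally analytic representations}, arXiv:2607.02976.
\bibitem{BT} A. Borel, J. Tits, \emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. 97 (1973).
\bibitem{BH} C. Bushnell, G. Henniart, \emph{The local Langlands conjecture for $\mathrm{GL}(2)$}, Grundlehren Math. Wiss. 335, Springer, 2006.
\bibitem{DS} G. Dospinescu, B. Schraen, \emph{Endomorphism algebras of admissible $p$-adic representations of $p$-adic Lie groups}, Represent. Theory 17 (2013).
\bibitem{Fisher} J. W. Fisher, \emph{Chain conditions for modular lattices with finite group actions}, Canad. J. Math. 31 (1979).
\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).
\bibitem{Gruson} L. Gruson, \emph{Th\'eorie de Fredholm $p$-adique}, Bull. Soc. Math. France 94 (1966).
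\bibitem{Jacobson} N. Jacobson, \emph{Structure theory for algebraic algebras of bounded degree}, Ann. of Math. 46 (1945).
\bibitem{Kohlhaase} J. Kohlhaase, \emph{Invariant distributions on $p$-adic analytic groups}, Duke Math. J. 137 (2007).
\bibitem{Orlik} S. Orlik, \emph{On some non-principal locally analytic representations induced by cuspidal Lie algebra representations}, with an appendix by A. Bode, arXiv:2505.04355.
\bibitem{Prasad} G. Prasad, \emph{Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits}, Bull. Soc. Math. France 110 (1982).
\bibitem{ST} P. Schneider, J. Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. 153 (2003).
\end{thebibliography}

\end{document}
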